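\documentclass[a4paper,11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
\def\eps{\epsilon}
\def\gam{\gamma}
\def\sig{\sigma}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}

\begin{document}
\title{\sc On the Order of the Magnetic Weyl Tensor\\ in the Newtonian Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The magnetic part $H$ of the Weyl tensor is known to vanish in the
Newtonian limit. We determine how fast. For spatially periodic solutions
that converge in the frame theory we prove that $c^2H$ converges to an
explicit Newtonian field, without assuming any expansion in $1/c$. We then
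classify the growing--mode dust flows for which the local equations of
Bertschinger and Jain are exact: they are homogeneous or of Szekeres type.
Consequently $H$ is exactly of order $c^{-2}$ for all analytic periodic
growing--mode perturbations of a Friedmann model, except plane waves.
Finally, we prove that no finite system of ordinary differential equations
reproduces the density along the trajectories of all such flows, however
its initial data are constructed.
\end{abstract}

\section{Introduction}

Ehlers \& Buchert (2009) \cite{eb} defined the Weyl tensor in the frame
theory of Ehlers (1981) \cite{e81}, which contains Einstein's theory for
$\lambda=c^{-2}>0$ and Newton's for $\lambda=0$. They found that its
electric part tends to the tidal tensor and its magnetic part to zero. Their
motivation was the proposal of Bertschinger \& Jain (1994) \cite{bj} to
drop the magnetic part, which leaves a closed system of ordinary
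differential equations for each fluid element. However, the magnetic part
enters these equations with a factor $\lambda^{-1}$. Its vanishing in the
limit therefore does not decide whether it may be dropped.

Bertschinger \& Hamilton (1994) \cite{bh} computed the missing term from a
weak--field ansatz, and Kofman \& Pogosyan (1995) \cite{kp} from a formal
$1/c$ expansion (see also Ellis \& Dunsby 1997 \cite{ed}). Hui \&
Bertschinger (1996) \cite{hb} observed that it vanishes for plane and
spherical flows, but neither for cylindrical flows nor, in general, at
second order of perturbation theory. Recently Vigneron, Schwartz \& Read
(2026) \cite{vsr} defined the Galilean Weyl tensor without using the field
equations; its magnetic part again vanishes once they are imposed.
Post--Newtonian expansions were put on a rigorous basis by Rendall (1992)
\cite{ren}, who assumed differentiability in the parameter, and Oliynyk
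(2010) \cite{oli} constructed periodic fluid solutions that possess them.

We add three results. Firstly, convergence in the frame theory already
implies $H=\lambda\cH+o(\lambda)$ on a torus, for any kind of matter
(Theorem~\ref{t1}). For an isotropic background $\cH$ is the expression
found formally in \cite{bh}. Secondly, we find all growing--mode Newtonian
flows that obey the closed system, and hence all periodic ones with
$\cH=0$ (Theorem~\ref{t2}, Corollary~\ref{c2}). Thirdly, we show that no
other local closure, with any finite number of variables, can be exact
(Theorem~\ref{t3}). The second question concerns flows in Euclidean space.
It differs from the classification of relativistic ``silent universes''
posed by van Elst {\em et al.\/} (1997) \cite{ve} and Sopuerta (1997)
\cite{sop}.

(Greek indices refer to spacetime and latin ones to space. A comma denotes
a partial derivative and $I$ the unit matrix. For a symmetric tensor,
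$(\curl A)_{ij}=\eps_{kl(i}\nabla^kA_{j)}{}^l$.)

\section{The Newtonian limit of the rescaled magnetic part}

For $\lambda>0$ the metrics of the frame theory are
$t_{\alpha\beta}=-\lambda g_{\alpha\beta}$ and
$s^{\alpha\beta}=g^{\alpha\beta}$, and the field equation is
\begin{equation}\label{field}
R_{\alpha\beta}=8\pi G\left(t_{\alpha\gam}t_{\beta\delta}
-\tfrac12t_{\alpha\beta}t_{\gam\delta}\right)T^{\gam\delta}
-\Lambda t_{\alpha\beta}\ .
\end{equation}
Observers are normalized by $t_{\alpha\beta}u^\alpha u^\beta=1$. In an
orthonormal frame of their rest space we put
\begin{equation}\label{EH}
E_{ij}=C_{i\alpha j\beta}u^\alpha u^\beta\ ,\qquad
H_{ij}=\tfrac12\eps_{ikl}C_{klj\alpha}u^\alpha\ .
\end{equation}
Up to orientation, these are the tensors of \cite{eb}. The limit of $E$ is
the trace--free Hessian of the gravitational potential.

A family of fields is said to {\em converge\/} if it does so with all
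spacetime derivatives, uniformly on compact sets, as $\lambda\to0$. No rate
is implied. The symbol $\cC$ stands for any convergent family, and
$o(\lambda)$ for $\lambda$ times a family converging to zero.

By a {\em periodic family\/} we mean a family of relativistic solutions on
the product of a $t$--interval and a 3--torus such that
\begin{enumerate}
\item[(i)] $t_{\alpha\beta}$, $s^{\alpha\beta}$, the connection and
$T^{\alpha\beta}$ converge to a solution with $\lambda=0$, absolute time
$t$ and positive total mass;
\item[(ii)] the tori $t=\mathrm{const}$ are spacelike, and their unit
normals $n^\alpha$ converge.
\end{enumerate}
As we shall see, the limiting tori are flat. Their change in time thus
defines a homogeneous ``Hubble flow'', up to a uniform velocity which we
fix by requiring the total momentum to vanish. Let $\bar\sig(t)$ be the
shear of this flow, and $\vec\jmath$ the momentum density relative to it.
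Let $\phi$ be a periodic solution of $\Delta\phi=4\pi G(\rho-\bar\rho)$,
where $\bar\rho$ is the mean density.

\begin{theorem}\label{t1}
Consider a periodic family and a convergent field of observers, whose
limiting velocity relative to the Hubble flow is $\vec w$. Then
$\lambda^{-1}H_{ij}$ converges to
\begin{equation}\label{limit}
\cH_{ij}=B_{(i,j)}-2\eps_{kl(i}\left(E_{j)l}\,w_k
+\bar\sig_{j)l}\,\phi_{,k}\right)\ ,
\end{equation}
where $\vec B$ is periodic and
$\Delta\vec B=-\curl\,(8\pi G\vec\jmath-4\bar\sig\nabla\phi)$.
\end{theorem}

\begin{proof}
We work near a fixed time and write
\[
g=-\lambda^{-1}N^2dt^2+\gam_{ij}(dy^i-V^idt)(dy^j-V^jdt)\ ,\qquad
n=N^{-1}(\partial_t+V)\ .
\]
By (i) and (ii), $N\to1$, and $V$, $\gam^{ij}=s^{ij}+\lambda n^in^j$ and
$K=\frac12\mathcal L_n\gam$ converge. So does the acceleration of $n$,
which is $\lambda^{-1}\nabla\ln N$. After a convergent reparametrization of
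$t$ we therefore have $N=1+\lambda\cC$. The $3+1$ identities read
\begin{align}
\mathrm{Ric}_{ij}(\gam)&=R_{ij}+N^{-1}\nabla_i\nabla_jN
-\lambda\left(\mathcal L_nK+K\tr K-2K^2\right)_{ij}\ ,\label{adm1}\\
\nabla^jK_{ij}-\nabla_i\tr K&=R_{i\alpha}n^\alpha\ ,\label{adm2}\\
n(\tr K)+\tr K^2&=(\lambda N)^{-1}\Delta N
-R_{\alpha\beta}n^\alpha n^\beta\ .\label{adm3}
\end{align}
With $\vec\jmath$ measured for the moment relative to $n$, (\ref{field})
gives
\[
\lambda^{-1}R_{ij}\to(4\pi G\rho+\Lambda)\gam_{ij}\ ,\quad
\lambda^{-1}R_{i\alpha}n^\alpha\to-8\pi Gj_i\ ,\quad
R_{\alpha\beta}n^\alpha n^\beta\to4\pi G\rho-\Lambda\ .
\]

{\em The spatial metric.\/} By (\ref{adm1}),
$\mathrm{Ric}(\gam)=\lambda\cC$, so the limit of $\gam$ is flat. On each
slice add to the coordinates $y^i$ the periodic functions of mean zero that
make them $\gam$--harmonic. By elliptic regularity the results converge to
affine coordinates of the flat torus. They are therefore coordinates for
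small $\lambda$. In them write $\gam=\bar\gam+P$, where
$\bar\gam=\bar\gam(t,\lambda)$ is the coordinate mean. Then $P\to0$, and
\[
-\tfrac12\bar\gam^{kl}P_{ij,kl}=\mathrm{Ric}_{ij}(\gam)
+\hbox{terms at least quadratic in }(P,\partial P,\partial^2P)\ .
\]
Let $\|\cdot\|_r$ be the norm of $C^m$ functions of $t$ with values in the
Sobolev space of order $r\ge4$. We obtain
$\|P\|_r\le C\lambda+C\|P\|_r^2$. Since $P\to0$, this gives
$\|P\|_r=O(\lambda)$ for all $m$ and $r$. The quadratic terms are then
$O(\lambda^2)$, and inverting the Laplacian shows that $P=\lambda\cC$.

{\em The shift.\/} Put $\bar K=\frac12\partial_t\bar\gam$. Now
$K_{ij}=\bar K_{ij}+V_{(i,j)}+\lambda\cC$, and (\ref{adm2}) says that
$\curl\curl V=\lambda\cC$ in the metric $\bar\gam$. The Hodge decomposition
is thus $V=\bar V(t)+\nabla\chi+\lambda\cC$, with convergent $\bar V$ and
$\chi$. A time--dependent translation removes $\bar V$. Passing to the time
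$t'=t+\lambda\chi$ removes $\nabla\chi$, because
\[
-\lambda^{-1}dt^2=-\lambda^{-1}dt'^2+2\,dt'd\chi-\lambda\,d\chi^2\ .
\]
Both changes converge, and they preserve $N=1+\lambda\cC$ and
$\gam=\bar\gam+\lambda\cC$. From now on we use the new slices and their
normals. We have reached the form
\[
N=1+\lambda\phi+o(\lambda)\ ,\qquad V=\lambda Z+o(\lambda)\ ,\qquad
\gam=\bar\gam+\lambda p+o(\lambda)
\]
with some smooth fields $\phi,Z,p$ independent of $\lambda$.

The limit of $K$ is constant on each slice. So (\ref{adm3}) gives
$\Delta\phi=4\pi G(\rho-\bar\rho)$. Dividing (\ref{adm1}) by $\lambda$ and
subtracting the mean, we find that the linearized Ricci tensor of $p$ is
$\phi_{,ij}+\bar\gam_{ij}\Delta\phi$. This is also that of
$-2\phi\bar\gam$. By Fourier expansion, a periodic perturbation with
vanishing linearized Ricci tensor is a constant plus $2\xi_{(i,j)}$. We
absorb the constant in $\bar\gam$ and use $y+\lambda\xi$ as coordinates.
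Then $\gam=(1-2\lambda\phi)\bar\gam+o(\lambda)$.

{\em The normal observers.\/} We now have
\[
K_{ij}=(1-3\lambda\phi)\bar K_{ij}-\lambda\phi_{,t}\bar\gam_{ij}
+\lambda Z_{(i,j)}+o(\lambda)\ .
\]
In $\bar\gam$--orthonormal components it follows that
\begin{equation}\label{cod}
\lambda^{-1}\nabla_{[k}K_{l]j}\to
-2\phi_{,[k}\bar K_{l]j}-\delta_{j[k}\bar K_{l]m}\phi_{,m}
-\phi_{,t[k}\delta_{l]j}+\tfrac12Z_{[l,k]j}\ .
\end{equation}
Put $\vec B=\frac12\curl Z$. Contracting (\ref{cod}) and using
(\ref{adm2}) gives
\[
\curl\vec B=8\pi G\vec\jmath-4\bar\sig\nabla\phi
+\hbox{the gradient of a periodic function}\ .
\]
The mean of this equation shows that the limit of $n$ is the Hubble flow.
Its curl is the stated equation for $\vec B$. By the Codazzi equation the
magnetic part relative to $n$ is $H^{(n)}=\curl K$, so that (\ref{cod})
yields
\[
\lambda^{-1}H^{(n)}_{ij}\to
B_{(i,j)}-2\eps_{kl(i}\bar\sig_{j)l}\phi_{,k}\ .
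\]

{\em Other observers.\/} Write $u=(1-\lambda w^2)^{-1/2}(n+\vec w)$. The
boosted frame is $e_i+\lambda w_in$, up to spatial terms $\lambda\cC$ and
terms $\lambda^2\cC$. In the frame of $n$ we have
$C_{kljm}=-\lambda\eps_{klp}\eps_{jmq}E_{pq}$, and $E$ converges \cite{eb}.
Since $H^{(n)}=\lambda\cC$, insertion in (\ref{EH}) gives
$H_{ij}=H^{(n)}_{ij}-2\lambda\eps_{kl(i}E_{j)l}w_k+\lambda^2\cC$.
\end{proof}

Some global assumption is needed. Consider a coordinate patch of the
massless NUT metric with NUT length $b/c$, whose limit is of the kind
discussed by Ehlers (1997) \cite{e97}. For static observers $H$ has the
eigenvalues $\pm br^{-3}(2,-1,-1)(1+O(\lambda))$. For fixed $b$ the limit
has a non--uniform Coriolis field, and $H$ does not tend to zero. If
instead $b\to0$, the limit is empty Newtonian space, but $H$ can tend to
zero as slowly as we please.

\section{Discussion of the closed system in the Newtonian limit}

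Let the matter be dust, with velocity $\vec v$ and acceleration $\vec g$,
and let the observers move with it. We decompose
$L=(v_{i,j})=\frac13\theta I+\sig+\omega$ as usual. Every Newtonian flow
satisfies
\begin{equation}\label{ode1}
\dot\rho=-\theta\rho\ ,\qquad
\dot L=-L^2-E-\tfrac13(4\pi G\rho-\Lambda)I
\end{equation}
along its trajectories. The {\em closed system\/} of \cite{bj,eb} consists
of (\ref{ode1}) and $\cD=0$, where
\begin{equation}\label{ode2}
\cD:=\dot E+\theta E-\tfrac32(\sig E+E\sig)+\tr(\sig E)I
-\tfrac12(\omega E-E\omega)+4\pi G\rho\,\sig\ .
\end{equation}
For $\lambda>0$ one of the Bianchi identities is
$\cD=\lambda^{-1}\curl H$ (see \cite{bh}, Eq.~(16)).

\begin{corollary}\label{c1}
The limit of a periodic family of dust solutions satisfies
$\cD=\curl\cH$. If it is irrotational and $\bar\sig=0$, it obeys the closed
system if and only if $\cH=0$.
\end{corollary}

\begin{proof}
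The first statement follows from Theorem~\ref{t1}. Under the further
assumptions, $\cH_{ij}=B_{(i,j)}-2w_k\eps_{kl(i}\phi_{,j)l}$ with
$\dv\vec B=0$ and $\curl\vec w=0$. Hence $\cH_{ij,ij}=0$, and partial
integration shows that $\cH$ has mean zero. Suppose that $\curl\cH=0$. A
Fourier coefficient of $\cH$ with wave vector along the third axis is then
proportional to $\diag(1,1,-2)$, and $\cH_{ij,ij}=0$ makes it vanish.
\end{proof}

We now ask which Newtonian flows obey the closed system. The question is
local, and we impose no boundary conditions. Consider a smooth flow of a
connected open set of fluid elements, defined for $0<t<t_1$, with any value
of $\Lambda$. We say that it is in the {\em growing mode\/} if
\begin{equation}\label{grow}
t\,v_{i,j}\to\tfrac23\delta_{ij}\ ,\qquad
t^2g_{i,j}\to-\tfrac29\delta_{ij}\qquad(t\to0)
\end{equation}
along the trajectories, locally uniformly in their labels. These are the
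Einstein--de Sitter values, so (\ref{grow}) is the usual initial condition
of structure formation. The amplitude at later times is not restricted. We
put $\tau=t^{2/3}$.

\begin{lemma}\label{l1}
The solutions of the closed system of ordinary differential equations that
satisfy (\ref{grow}) are labelled by a symmetric matrix $S$. They have
$L=\dot FF^{-1}$, where
\[
F(t,S)=\tau\left(I+\tau S+O(\tau^2)\right)\ ,
\]
and $F/\tau$ is analytic in $(\tau S,\Lambda t^2)$ near the origin. The
matrix $F$ is positive definite, it is diagonal whenever $S$ is, and
$F(t,OSO^T)=OF(t,S)O^T$ for orthogonal $O$.
\end{lemma}

\begin{proof}
In the time $\ln t$, the variables $(tL,\,t^2E,\,4\pi G\rho t^2,\,
z=\Lambda t^2)$ obey an autonomous polynomial system. Condition
(\ref{grow}) says that the orbit lies on the unstable manifold of the fixed
point $(\frac23I,0,\frac23,0)$. Let $A$ and $P$ be the deviations of $tL$
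and $t^2(E+\frac{4\pi G}3\rho I)$ from their values there. The linearized
system is
\[
A'=-\tfrac13A-P+\tfrac13zI\ ,\qquad P'=-\tfrac13(A+A^T)\ ,\qquad z'=2z\ .
\]
Its eigenvalues are $-1$, $-\frac13$, $\frac23$, $2$, with multiplicities
$6$, $3$, $6$, $1$. The unstable manifold is therefore analytic and of
dimension seven. On it, resonances can occur only in the equation for $z$,
which is already linear. The Poincar\'e--Dulac theorem \cite{arn} gives
analytic coordinates $(Y,z)$, where $Y$ is a symmetric matrix,
$Y'=\frac23Y$ and $tL=\frac23(I+Y)+O(|Y|^2+|z|)$. Thus $Y=\tau S$ with $S$
constant.

These properties determine $Y$ uniquely, so the construction commutes with
orthogonal transformations. Reflections show that $L$ and $E$ are diagonal
if $S$ is. Finally, put $F=\tau\exp\int_0^t(L-\frac2{3t'}I)\,dt'$.
\end{proof}

\begin{theorem}\label{t2}
A growing--mode flow obeys the closed system if and only if, in suitable
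local Lagrangian coordinates $\vec X$, its trajectory field $\vec f$
satisfies
\begin{equation}\label{fF}
\partial\vec f/\partial\vec X=F(t,S)\ ,\qquad S=\nabla\nabla\psi(\vec X)\ ,
\end{equation}
where either
\begin{enumerate}
\item[(a)] $S$ is constant, so that the flow is homogeneous, or
\item[(b)] $S$ has a repeated eigenvalue $s(\vec X)$ at every point.
\end{enumerate}
Every smooth $\psi$ of either kind defines such a flow, locally and for
small $t$. In case (b),
\begin{equation}\label{szek}
F=R\,I+R_{,s}\,(S-sI)\ ,\qquad
\dot R^2=\frac4{9R}+\frac{20}9s+\frac\Lambda3R^2\ ,\quad R(0,s)=0\ .
\end{equation}
\end{theorem}

We call the flows (b) {\em Szekeres flows}. They are Newtonian counterparts
of the solutions of Szekeres (1975) \cite{sz}. Such counterparts were
studied by Lawitzky (1980) \cite{law}, and constant $s$ gives the locally
one--dimensional flows of Buchert (1989) \cite{b89} (compare \cite{dgb}).
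The new point is that the list is complete.

\begin{proof}
{\em First integrals.\/} We describe diagonal solutions by their scale
factors, as Mars (1999) \cite{mars} did for silent universes. Put
\[
Q(x,y)=\ddot xy+x\ddot y+\dot x\dot y-\Lambda xy\ .
\]
Given positive functions $l_i(t)$, let $L=\diag(\dot l_i/l_i)$, and define
$\rho$ and $E$ by the second equation in (\ref{ode1}). Then
$Q(l_1,l_2)=l_1l_2\,[L_1L_2+E_3-\frac13(8\pi G\rho+\Lambda)]$. We
differentiate and use
$E_1\sig_2+E_2\sig_1=2E_3\sig_3-\tr(\sig E)$ to get
\[
\frac{d}{dt}Q(l_1,l_2)=l_1l_2\left[\cD_{33}
-\tfrac{8\pi G}3(\dot\rho+\theta\rho)\right]\ ,
\]
and cyclically. As $\cD$ is trace--free, the closed system is equivalent to
\begin{equation}\label{Qconst}
Q(l_i,l_j)\ \hbox{is independent of $t$ for } i\ne j\ .
\end{equation}
We shall also need
\begin{equation}\label{cmn}
\begin{split}
Q(\tau^{m+1},\tau^{n+1})&=\tfrac29c_{mn}\tau^{m+n-1}
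-\Lambda\tau^{m+n+2}\ ,\\
c_{mn}&=2(m^2+mn+n^2)+3(m+n)\ .
\end{split}
\end{equation}

{\em Necessity.\/} Let a growing--mode flow obey the closed system.
Lemma~\ref{l1} assigns a matrix $S$ to each label $\vec q$, smoothly
because (\ref{grow}) is locally uniform. Moreover
$\partial\vec f/\partial\vec q=F(t,S)M(\vec q)$ with an invertible matrix
$M$. As $M$ is the $C^1$ limit of $\tau^{-1}\partial\vec f/\partial\vec q$,
it is locally a Jacobian $\partial\vec X/\partial\vec q$. Thus
$F\,d\vec X$ is closed. Its coefficient of $\tau^2$ shows that $S$ is a
Hessian, which proves (\ref{fF}).

Consider the open set on which $S$ has distinct eigenvalues $s_i$, with
unit eigenvectors $e_i$. These are also eigenvectors of $F$, with
eigenvalues $l_i$. The identity
$e_1\cdot(\nabla_{e_j}F)e_1=e_1\cdot(\nabla_{e_1}F)e_j$ reads
\[
e_j(l_1)=\kappa_j(l_j-l_1)\ ,\qquad
\kappa_j=e_1\cdot\nabla_{e_1}e_j\qquad(j=2,3)\ ,
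\]
and $\kappa_j$ does not depend on $t$. Hence
$e_j(Q(l_1,l_1))=2\kappa_j[Q(l_1,l_j)-Q(l_1,l_1)]$. By (\ref{Qconst}), the
function $W=Q(l_1-l_2,l_1-l_3)$ has the same time derivative as
$Q(l_1,l_1)$, and
\begin{equation}\label{eW}
e_j(\dot W)=-2\kappa_j\dot W\qquad(j=2,3)\ .
\end{equation}
So $e_2$ and $e_3$ annihilate the ratios of the coefficients of
$\tau,\tau^2,\dots$ in $W$. We compute the first three coefficients. The
term with $\Lambda$ in (\ref{cmn}) does not contribute to them.

Write $l_i=\tau(1+s_i\tau+q_i\tau^2+\dots)$. By (\ref{Qconst}) and
(\ref{cmn}), $14(q_i+q_j)+12s_is_j=0$. For $\{i,j,k\}=\{1,2,3\}$ this
gives $q_k=-\frac37(s_is_k+s_js_k-s_is_j)$. Next write
\[
l_i-l_j=(s_i-s_j)\,\tau^2(1+\alpha_k\tau+\beta_k\tau^2+\dots)\ .
\]
Constancy of $Q(l_i-l_j,l_k)$ requires $14\alpha_k+12s_k=0$ and
$27\beta_k+23(\alpha_ks_k+q_k)=0$, that is,
\[
\alpha_k=-\tfrac67s_k\ ,\qquad
\beta_k=\tfrac{23}{63}\left(2s_k^2+s_is_k+s_js_k-s_is_j\right)\ .
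\]
It follows that
$W=\frac29(s_1-s_2)(s_1-s_3)(12\tau+W_2\tau^2+W_3\tau^3+\dots)$, where
\begin{align*}
W_2&=23(\alpha_2+\alpha_3)=-\tfrac{138}7(s_2+s_3)\ ,\\
W_3&=38(\beta_2+\beta_3)+36\alpha_2\alpha_3
=\tfrac{1748}{63}(s_2+s_3)^2-\tfrac{572}{441}s_2s_3\ .
\end{align*}
By (\ref{eW}), $e_2$ and $e_3$ annihilate $s_2+s_3$ and $s_2s_3$. Since
$s_2\ne s_3$, they annihilate $s_2$ and $s_3$. Permuting the indices, we
see that all three eigenvalues are locally constant. Every Hessian obeys
$\frac12\Delta|S|^2=|\nabla S|^2+S_{ij}(\tr S)_{,ij}$, so $S$ itself is
locally constant. Each component of our open set is therefore closed. By
connectedness, either (a) holds, or the set is empty and (b) holds.

{\em Sufficiency.\/} It is enough to show that $F(t,S(\vec X))\,d\vec X$ is
closed. Its integral $\vec f$ then solves Newton's equations with
$\vec g=\ddot{\vec f}$, because by (\ref{ode1}) the matrix
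$(g_{i,j})=\ddot FF^{-1}$ is symmetric with trace $\Lambda-4\pi G\rho$.
Case (a) is clear.

For (b), define $R$ by $F(t,sI)=R(t,s)I$. Then $Q(R,R)=20s/9$, which
integrates to the Friedmann equation in (\ref{szek}). Differentiating with
respect to $s$ shows that $Q(R,R_{,s})$ is constant. So
$(R+hR_{,s},R,R)$ satisfies (\ref{Qconst}) for any number $h$. By its
expansion it is the solution labelled by $\diag(s+h,s,s)$. This proves
(\ref{szek}).

Now write $S=sI+h\,\nu\otimes\nu$ with $|\nu|=1$. Where $h\ne0$, the
symmetry of $S_{ij,k}$ gives the classical relations
\begin{equation}\label{umb}
\nabla_es=0\ ,\qquad \nabla_e\nu=h^{-1}(\nabla_\nu s)\,e
\qquad\hbox{for all } e\perp\nu\ .
\end{equation}
Put $\vec b=\nabla\psi-s\vec X$. Then
\[
d\vec b=h\,\nu\,(\nu\cdot d\vec X)-\vec X\,ds\ ,\qquad
F\,d\vec X=d(R\vec X+R_{,s}\vec b)-R_{,ss}\,\vec b\,ds\ .
\]
By (\ref{umb}), $d\vec b\wedge ds=0$, so $F\,d\vec X$ is closed where
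$h\ne0$. In the interior of the set $h=0$, the Hessian $S=sI$ is locally
constant. These two open sets have dense union, and $F$ is smooth.
\end{proof}

\begin{corollary}\label{c2}
Let a periodic family of dust solutions have a growing--mode limit with
$\bar\sig=0$. If the limit is a Szekeres flow, then $H=o(\lambda)$.
Otherwise $H$ is exactly of order $\lambda$, in the sense that
$\cH\not\equiv0$. A real--analytic periodic Szekeres flow is a plane wave:
$S=sI+h(\nu\cdot\vec X)\,\nu\otimes\nu$ with constant $s$ and $\nu$.
\end{corollary}

\begin{proof}
The flows of Theorem~\ref{t2} are irrotational, and a homogeneous one with
$\bar\sig=0$ has $S\propto I$. The first two statements thus follow from
Corollary~\ref{c1}.

Let the flow be analytic, periodic and of type (b). At a fixed time $S$ is
an analytic periodic function of the position $\vec x$. The matrix
$\partial\vec X/\partial\vec x=F^{-1}$ is periodic and positive definite.
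Hence $\vec X$ is a global coordinate system, and $S$ is analytic and
periodic in $\vec X$. The trace--free part $S_0$ satisfies
$\tr S_0^2=\frac23h^2$ and $\tr S_0^3=\frac29h^3$. As analytic germs have
unique factorization, $h$ is analytic, and so is $s$. If $h\equiv0$, then
$S$ is constant. We may therefore assume that $h\ne0$ on a dense set.

Suppose that $s$ is not constant. By (\ref{umb}) and continuity, its
regular level surfaces are totally umbilic, with a curvature $\kappa$
obeying $|h\kappa|=|\nabla s|\ne0$. Their components are thus round
spheres. Each is disjoint from its lattice translates, so the radii have a
finite supremum $r_*$. By periodicity, a sequence of these spheres
converges to a sphere $\Sigma$ of radius $r_*$, on which $s$ has a constant
value $s_*$.

Near a generic point of $\Sigma$ we can write $s-s_*=\pm\eta^m$, where
$\eta$ is an analytic defining function of $\Sigma$, positive outside. For
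almost all small $\eta_0>0$, the surface $\eta=\eta_0$ is part of a regular
level sphere. These surfaces converge smoothly to a piece of $\Sigma$ as
$\eta_0\to0$, so the spheres converge to $\Sigma$. They are disjoint from
$\Sigma$ and have points outside it. Hence they eventually enclose it,
which contradicts the definition of $r_*$.

So $s$ is constant. By (\ref{umb}), $\nu$ is normal to pieces of planes
wherever $h\neq0$. The vector $\vec b$ is constant on each piece and, by
analyticity, on the whole plane. Since $\nabla_\nu\vec b=h\nu\ne0$,
neighbouring planes carry different values of $\vec b$ and must be
parallel. The stated form of $S$ follows locally, and then globally by
analyticity.
\end{proof}

Analyticity is essential in the last statement, since a periodic array of
radial potentials $\psi$ with disjoint compact supports satisfies (b). We
have not classified flows that contain decaying modes.

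\section{Discussion of other local closures}

One might hope to repair the closed system by changing (\ref{ode2}), as in
\cite{hb}, or by adding further variables whose initial values are computed
non--locally. We show that this cannot succeed, even for weak
growing--mode perturbations of the Einstein--de Sitter model.

Let $\Lambda=0$, and use $2\pi$--periodic comoving coordinates
$\vec y=\vec x/\tau$. Expand the density contrast as
$\delta=\sum_{n\ge1}\tau^n\delta_n$, and the velocity as
$d\vec y/d\tau=\sum_{n\ge1}\tau^{n-1}\nabla\chi_n$. With $\chi_1=\psi$ and
$\delta_1=-\Delta\psi$, Newton's equations give the standard recursion
\cite{gor}
\begin{equation}\label{rec}
\begin{split}
n\delta_n+\Delta\chi_n&=-\dv\sum_{p+q=n}\delta_p\nabla\chi_q\ ,\\
3\delta_n+(2n+1)\Delta\chi_n&=-\Delta\sum_{p+q=n}
\nabla\chi_p\cdot\nabla\chi_q\ .
\end{split}
\end{equation}
We take $\psi$ to be a trigonometric polynomial. Zheligovsky \& Frisch
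(2014) \cite{zf} proved that the corresponding Lagrangian series converges
to a solution as long as $\tau$ times the sum of the moduli of the Fourier
coefficients of $\nabla\nabla\psi$ is below a universal constant. We follow
the trajectory that starts at $\vec y=0$.

\begin{theorem}\label{t3}
Fix $t_0>0$. There is no smooth system $\dot z=\Phi(t,z)$ in finitely many
variables, with a smooth function $\varrho(t,z)$, such that for every
sufficiently small $\psi$ the density along this trajectory equals
$\varrho(t,z(t))$ near $t_0$ for some solution $z$. The solution $z$ is
allowed to depend on $\psi$ in any way.
\end{theorem}

Let $\Pi=\sum\tau^n\Pi_n$ be the value of $\nabla\nabla\Delta^{-1}\delta$
along the trajectory, and let $\cE_n$ be the trace--free part of $\Pi_n$.
The $\cE_n$ are the Taylor coefficients of $E/4\pi G\bar\rho$, and they are
polynomials in $\psi$. Such coefficients serve as basic fields in the
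theory of galaxy bias \cite{msz}. The theorem rests on their independence
to all orders.

\begin{lemma}\label{l2}
For every $n$, the $5n+1$ components of $\Pi_1,\cE_2,\dots,\cE_n$ are
algebraically independent functions of $\psi$.
\end{lemma}

\begin{proof}
A polynomial relation that holds for real $\psi$ holds for complex $\psi$.
Take a finite sum $\psi=\sum c_ae^{i\vec p_a\cdot\vec y}$ whose wave
vectors have positive integer components. By (\ref{rec}),
$(\Pi_1,\cE_2,\dots,\cE_n)$ is polynomial in the $c_a$ and rational in the
$\vec p_a$. The denominators are products of squares of sums of at most $n$
wave vectors, with repetitions allowed. Any relation therefore persists for
complex wave vectors, the scalar product being extended bilinearly. Let
$\mathcal Z_n\subset\mathbb C^{5n+1}$ be the Zariski closure of the set of
all values of these rational maps. We must show that it is the whole space.

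We first need a non--vanishing statement. Take $n$ waves and put
$\vec k=\vec p_1+\dots+\vec p_n$. For a non--empty set
$J\subset\{1,\dots,n\}$ let $\vec k_J=\sum_{a\in J}\vec p_a$. Let $d_J$ and
$\vartheta_J$ be the coefficients of
$e^{i\vec k_J\cdot\vec y}\prod_{a\in J}c_a$ in $\delta_{|J|}$ and
$\Delta\chi_{|J|}$. Their denominators involve only proper subsets of $J$,
and $d_{\{a\}}=-\vartheta_{\{a\}}=p_a^2$. For the full set we write $d_n$
and $\vartheta_n$. On the quadric $k^2=0$, (\ref{rec}) becomes
\begin{equation}\label{null}
\vartheta_n=-\frac{3\,d_n}{2n+1}\ ,\qquad
\Bigl(n-\frac3{2n+1}\Bigr)d_n
=-\sum_Jd_{J^c}\,\vartheta_J\,\frac{\vec k\cdot\vec k_J}{k_J^2}\ ,
\end{equation}
where $J$ runs through the non--empty proper subsets.

We claim that, for $n\ge2$, $d_n$ does not vanish identically on this
quadric. For $n=2$, (\ref{null}) gives
$d_2=-\frac{10}7(\vec k\cdot\vec p_1)^2$. For $n\ge3$ let
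$J=\{1,\dots,n-1\}$, and use $\vec p_1,\dots,\vec p_{n-2},\vec k_J,\vec k$
as variables. At a generic point of $k^2=k_J^2=0$, only the term $J$ in
(\ref{null}) has a vanishing denominator. There
$d_{J^c}=p_n^2=-2\vec k\cdot\vec k_J\ne0$, and $\vartheta_J\ne0$ by
induction. So $d_n$ has a pole on the quadric, which proves the claim.

Now we use induction on $n$. The matrix
$\Pi_1=\sum c_a\,\vec p_a\otimes\vec p_a$ is an arbitrary symmetric matrix.
For $n\ge2$ take a sum $\psi_0$ with generic wave vectors, and add
$\varepsilon\sum_{a=1}^ne^{i\vec p_a\cdot\vec y}$. Let $\varepsilon\to0$,
while the $\vec p_a$ approach a generic point of the quadric in such a way
that $\varepsilon^n/k^2$ has a fixed value $\zeta$. All denominators other
than $k^2$ stay away from zero. The only term that contains $1/k^2$ is
$\varepsilon^nd_n\,\vec k\otimes\vec k/k^2$ in $\Pi_n$. In the limit,
$\Pi_1,\cE_2,\dots,\cE_{n-1}$ take their values for $\psi_0$, while
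$\cE_n$ is shifted by $\zeta d_n\,\vec k\otimes\vec k$.

Since $d_n\ne0$ and $\mathcal Z_n$ is closed, $\mathcal Z_n$ is invariant
under shifts of $\cE_n$ by all multiples of $\vec k\otimes\vec k$, for
every null vector $\vec k$. These matrices span the trace--free symmetric
matrices. Hence $\mathcal Z_n=\mathcal Z_{n-1}\times\mathbb C^5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Along the trajectory $\delta=\tr\Pi$, and the gradient $A$ of
$d\vec y/d\tau$ obeys
\[
\frac{dA}{d\tau}+A^2+\frac3{2\tau}A=-\frac3{2\tau^2}\Pi\ ,\qquad
\frac{d\delta}{d\tau}=-(1+\delta)\tr A\ .
\]
Comparing coefficients gives, for $n\ge2$,
\[
\tr\Pi_{n+1}=\frac{12\,\tr(\cE_1\cE_n)}{n(2n+1)(2n+5)}
+\hbox{a polynomial in }\Pi_1,\cE_2,\dots,\cE_{n-1}\ .
\]
By Lemma~\ref{l2}, the Taylor coefficients $\tr\Pi_3,\dots,\tr\Pi_{r+2}$ of
$\delta$ are therefore algebraically independent for every $r$. They are
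already so on some finite--dimensional space of potentials. Indeed, the
Zariski closures of the images of an exhausting sequence of such spaces
form an increasing chain of irreducible varieties, which must become
stationary. On this space their Jacobian has rank $r$ at generic points,
and so at arbitrarily small real $\psi$.

For small $\psi$ in this space, $\delta$ is jointly analytic in $\psi$ and
$\tau$ up to times beyond $t_0$ \cite{zf}. At a point of rank $r$, suitable
$r$ derivatives of $\delta$ with respect to $\psi$ are thus linearly
independent analytic functions of time. Their $m$--jets at $t_0$ are
linearly independent for some $m$. Consequently the $m$--jets of the
density at $t_0$ fill a set that contains an $r$--dimensional manifold.

If a system as in the theorem existed, these jets would be a smooth
function of $z(t_0)$. They would then form a set of Hausdorff dimension at
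most the number of variables. Choosing $r$ larger than this number gives a
contradiction.
\end{proof}

The same conclusion holds with the tidal tensor in place of the density,
since (\ref{ode1}) could be appended to any system that determines $E$.
Thus the Newtonian equations close as partial differential equations, as
Ehlers \& Buchert emphasized, but admit no exact finite closure along the
trajectories.

\end{document}
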